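\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\sA}{\mathcal{A}}

\begin{document}

\begin{center}
{\Large\bf Ternary Expansions of $\lfloor \lambda 2^n\rfloor$: An Elementary Approach}

\vspace{\baselineskip}
(Claude. Autonomous unpublished manuscript)

\vspace{2\baselineskip}
{\bf ABSTRACT}
\end{center}

\noindent
In studying a question of Erd\H{o}s, Lagarias proved that for each real
$\lambda>0$ and all large $X$, at most $25X^{0.9725}$ of the integers
$\lfloor\lambda 2^n\rfloor$, $1\le n\le X$, have no ternary digit $2$.
His proof depends on the three distance theorem and on a lower bound for
linear forms in logarithms. We give a short proof that needs only the
pigeonhole principle and the fact that $2^q\ne 3^p$ for $q\ge1$. It yields
the smaller exponent $0.8155$. One further step lowers the exponent to
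$\log_3 2\approx 0.63093$, for every $\lambda>0$.

\section{Introduction}

The numbers $1$, $4=(11)_3$ and $256=(100111)_3$ are powers of $2$ that can
be written in base $3$ without the digit $2$. Erd\H{o}s \cite{Er79}
conjectured that there are no others. This is still open, although Saye
\cite{Sa22} has checked it for all exponents up to $2\cdot 3^{45}$. In 1980
Narkiewicz \cite{Na80} bounded the number of such exponents $n\le X$ by
$1.62X^{\alpha_0}$, where
\[
\alpha_0:=\log_3 2\approx 0.63093 .
\]
Recently Yu \cite{Yu26} improved this to $O(X^{\alpha_0-\delta})$ with
$\delta\approx0.0258$. Both arguments work with the residues of $2^n$ modulo
powers of $3$.

Lagarias \cite{La09} embedded the problem in the \emph{truncated real
dynamical system}, whose orbits are the sequences
$\lfloor\lambda2^n\rfloor$ for real $\lambda>0$. For general $\lambda$ these
integers do not form a geometric progression modulo $3^k$, so the congruence
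method is not available. This paper gives an elementary treatment of his
counting theorem for these orbits.

\subsection{Truncated Real Dynamical System: Results}

Let $\sA$ be the set of nonnegative integers all of whose ternary digits are
$0$ or $1$, and put
\[
N_\lambda(X):=\#\{n:\ 1\le n\le X,\ \lfloor\lambda2^n\rfloor\in\sA\}.
\]
The result we reprove is \cite[Theorem 1.1]{La09}.

\begin{theorem}[Lagarias]\label{th11}
Let $\lambda>0$. There is an $n_0(\lambda)$ such that
$N_\lambda(X)\le25X^{0.9725}$ whenever $X\ge n_0(\lambda)$.
\end{theorem}

We obtain it in a stronger form, with explicit dependence on $\lambda$. Set
\[
h=h(\lambda):=\max\{0,\ \log_2(9/\lambda)\}.
\]

\begin{theorem}\label{th12}
For all $\lambda>0$ and all $X\ge1$,
\begin{equation}\label{102}
N_\lambda(X)\le 13X^{(1+\alpha_0)/2}+h(\lambda).
\end{equation}
\end{theorem}

Since $(1+\alpha_0)/2<0.8155$, the right side of \eqref{102} is at most
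$14X^{0.8155}$ once $X\ge\max\{1,h^2\}$. Thus Theorem~\ref{th11} follows,
with $n_0(\lambda)=\max\{1,h^2\}$.

Combining the same method with a count of leading digits, we can extend
Narkiewicz's exponent to all real initial values. This refinement is not
needed for Theorem~\ref{th11}.

\begin{theorem}\label{th13}
For all $\lambda>0$ and all $X\ge1$,
\begin{equation}\label{103}
N_\lambda(X)\le 37X^{\alpha_0}+h(\lambda).
\end{equation}
\end{theorem}

\subsection{Summary}

The only earlier proof of Theorem~\ref{th11} that we know is the one in
\cite{La09}. It examines the leading digits of $\lambda2^n$, which are
governed by $n\alpha_0 \pmod 1$. These points spread out slowly if
$\alpha_0$ has a very good rational approximation $p/q$, so such
approximations have to be excluded. This is done by an inequality
$|\alpha_0-p/q|\gg q^{-c_0-1}$ with $c_0=13.3$, which comes from a
transcendence estimate of Rhin \cite{Rh87}. Continued fractions and the three
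distance theorem then lead to the exponent $1-(1-\alpha_0)/c_0$. A recent
preprint of Chudnovsky \cite[Theorem 11.1]{Ch26} gives $c_0=2+\epsilon$, which
would bring that exponent down to $(1+\alpha_0)/2+\epsilon$.

Here good approximations are used instead of being excluded. If $2^q$ is close
to $3^p$, then replacing $n$ by $n+q$ hardly affects the leading digits of
$\lambda2^n$, but a block of digits further down advances like a counter. We
look for the digit $2$ in that block. The quality of the approximation affects
only the position of the block, and the trivial inequality $|2^q-3^p|\ge1$
ensures that it lies to the left of the ternary point.

Several ingredients are borrowed. Counting the residue classes modulo $3^k$
that meet $\sA$ is the basis of \cite{Na80}. Cutting an interval into
arithmetic progressions by Dirichlet's theorem is a standard device, familiar
from proofs of Roth's theorem on three-term progressions. Passing to a fine
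scale at which the points of an orbit cluster is also known in the dimension
theory of rotations; see for example Hochman \cite{Ho24}. Claim~1 in the proof
of Theorem~\ref{th13} is a version of the leading digit argument of
\cite{La09}. None of the results of these papers is assumed.

\subsection{Contents and Notation}

In \S2 we prove a lemma on arithmetic progressions of exponents, and deduce
Theorem~\ref{th12} and then Theorem~\ref{th13}. In \S3 we comment on what
remains open.

\paragraph{Notation.}
The number $\lambda>0$ is fixed throughout. An exponent $n\ge1$ is
\emph{admissible} if $\lfloor\lambda2^n\rfloor\in\sA$. Note that
$3^{\alpha_0}=2$ and $\lambda2^h\ge9$.

\section{Real Dynamical System: Proofs}

We use two evident properties of $\sA$.
\begin{itemize}
\item[(P1)] If $\lfloor y\rfloor\in\sA$ and $m\ge0$ is an integer, then
$\lfloor y/3^m\rfloor\in\sA$, since this operation deletes the last $m$
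digits.
\item[(P2)] The set $\sA$ meets exactly $2^k$ residue classes modulo $3^k$.
\end{itemize}
We also use Dirichlet's theorem: for each integer $Q\ge1$ there are integers
$p,q$ with
\begin{equation}\label{201}
1\le q\le Q,\qquad |q\alpha_0-p|<1/Q .
\end{equation}
(Two of the fractional parts of $0,\alpha_0,\dots,Q\alpha_0$ lie in the same
interval $[i/Q,(i+1)/Q)$.)

\begin{lemma}\label{lem21}
Let $k\ge0$, $q\ge1$ and $p$ be integers with $|q\alpha_0-p|<3^{-k}$, and
suppose that $\lambda2^n\ge9\cdot2^q$. Then at most $2^{k+2}$ of the exponents
$n+jq$, $0\le j<3^k$, are admissible.
\end{lemma}

\paragraph{Proof.}
We have $p\ge0$, because $p>q\alpha_0-1$. Put
$\rho:=2^q/3^p=3^{q\alpha_0-p}$. By hypothesis,
\begin{equation}\label{202}
1/3<\rho^{j}<3\qquad\text{for } |j|\le3^k .
\end{equation}
Since $2^q\ne3^p$, we have
\begin{equation}\label{203}
|\rho-1|\ge 3^{-p}=\rho\,2^{-q}>\tfrac13\,2^{-q}.
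\end{equation}
The sequence $y_j:=\lambda2^n\rho^j$ is monotone, with gaps
\[
|y_{j+1}-y_j|=\lambda2^n\,|\rho-1|\,\rho^j,\qquad 0\le j<3^k .
\]
Let $g$ be the smallest of these gaps. By \eqref{202} they all lie in
$[g,3g)$, and by \eqref{202} and \eqref{203} we have
$g\ge\lambda2^n/(9\cdot2^q)\ge1$.

Choose the integer $m\ge0$ with $3^m\le g<3^{m+1}$. The gaps of the sequence
$y_j/3^m$ lie in $[1,9)$. Hence the integers
\[
b_j:=\left\lfloor\frac{y_j}{3^m}\right\rfloor
=\left\lfloor\frac{\lambda2^{n+jq}}{3^{m+jp}}\right\rfloor,
\qquad 0\le j<3^k,
\]
form a strictly monotone sequence with steps of size at most $9$. They are
therefore distinct modulo $3^{k+2}$, and by (P2) at most $2^{k+2}$ of them
belong to $\sA$. By (P1), $b_j\in\sA$ whenever $n+jq$ is admissible. \qed

\paragraph{Proof of Theorem~\ref{th12}.}
Choose the integer $k\ge0$ with $9^k\le X<9^{k+1}$, and take $p,q$ as in
\eqref{201} with $Q=3^k$. Set aside the exponents $n<q+h$, of which there are
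at most $X^{1/2}+h$. All other exponents satisfy $\lambda2^n\ge9\cdot2^q$.

Since $3^kq\le X$, the exponents in $[q+h,X]$ can be covered by at most
$2X/(3^kq)$ blocks of $3^kq$ consecutive integers, all at least $q+h$. Each
block is a union of $q$ progressions of difference $q$ and length $3^k$, and
Lemma~\ref{lem21} applies to each of them. Therefore
\[
N_\lambda(X)\le X^{1/2}+h+\frac{2X}{3^kq}\cdot q\cdot2^{k+2}
= X^{1/2}+h+12X\left(\tfrac23\right)^{k+1}.
\]
Finally
$(2/3)^{k+1}=(9^{k+1})^{(\alpha_0-1)/2}<X^{(\alpha_0-1)/2}$, and \eqref{102}
follows. \qed

\bigskip
This completes the proof of Theorem~\ref{th11}. So far we have allowed every
residue class modulo $q$ to contribute. To reach the exponent $\alpha_0$ we
show that the leading digits rule out most classes.

\paragraph{Proof of Theorem~\ref{th13}.}
We may assume that $X$ is an integer, and that $X\ge4$, since otherwise the
bound is trivial. Take $p,q$ as in \eqref{201} with $Q=X$. Dividing by their
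greatest common divisor preserves \eqref{201}, so we may assume that they are
coprime. Both $\alpha_0$ and $2\alpha_0$ are more than $1/4$ away from the
nearest integer, so $q\ge3$.

Let $G$ be the set of admissible $n$ with $h+\log_2X\le n\le X$. Every
$n\in G$ satisfies $\lambda2^n\ge9X$.

\medskip
\noindent{\bf Claim 1.} \emph{The set $G$ meets at most $4q^{\alpha_0}$
residue classes modulo $q$.}

\medskip
Choose the integer $l$ with $q\le3^l<3q$. For $n\in G$ we have
$\lambda2^n>3^l$, so there is an integer $m\ge0$ for which
$b:=\lfloor\lambda2^n/3^m\rfloor$ has exactly $l+1$ ternary digits. By (P1)
$b\in\sA$, which leaves $2^l$ possible values of $b$.

Fix one such value. For each $n\in G$ that gives this value,
\[
\log_3b\le\log_3\lambda+n\alpha_0-m<\log_3(b+1).
\]
Thus $n\alpha_0$ lies, modulo $1$, in a fixed interval of length
$\log_3(1+1/b)<1/b\le1/q$. Moreover, for $1\le n\le X$ the numbers
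$n(\alpha_0-p/q)$ lie in a fixed interval of length less than $1/q$, by
\eqref{201}. So $np/q$ lies, modulo $1$, in a fixed interval of length less
than $2/q$. Such an interval contains at most two multiples of $1/q$. As
$\gcd(p,q)=1$, there are at most two possibilities for $n$ modulo $q$. The
total number of classes is therefore at most
$2\cdot2^l<2(3q)^{\alpha_0}=4q^{\alpha_0}$, proving Claim~1.

\medskip
\noindent{\bf Claim 2.} \emph{Each residue class modulo $q$ contains at most
$9(X/q)^{\alpha_0}$ elements of $G$.}

\medskip
Choose the integer $k\ge0$ with $X/q\le3^k<3X/q$. Since $q\ge3$ we have
$3^k<X$, and so $|q\alpha_0-p|<3^{-k}$. If the class meets $G$, let $n_1$ be
its least element in $G$. Its other elements in $G$ have the form
$(n_1+q)+jq$ with $0\le j<3^k$. Since $\lambda2^{n_1+q}\ge9\cdot2^q$,
Lemma~\ref{lem21} shows that the class contains at most
\[
1+2^{k+2}\le1+4(3X/q)^{\alpha_0}=1+8(X/q)^{\alpha_0}\le9(X/q)^{\alpha_0}
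\]
elements of $G$, proving Claim~2.

\medskip
Multiplying the two bounds, the factor $q^{\alpha_0}$ cancels and we get
$\#G\le36X^{\alpha_0}$. At most $h+\log_2X$ admissible exponents $n\le X$ lie
outside $G$. The inequality $\ln t\le t/e$, with $t=X^{\alpha_0}$, gives
$\log_2X\le X^{\alpha_0}/(e\alpha_0\ln2)<X^{\alpha_0}$, and \eqref{103}
follows. \qed

\paragraph{Remark.}
The additive term in \eqref{102} and \eqref{103} has the right size as
$\lambda\to0$, because $\lfloor\lambda2^n\rfloor=0\in\sA$ for all
$n<\log_2(1/\lambda)$.

\section{Concluding Remarks}

The proof of Theorem~\ref{th13} inspects two blocks of digits of
$\lfloor\lambda2^n\rfloor$: about $\log_3q$ leading digits, and about
$\log_3(X/q)$ digits further down. Whatever the size of $q$, this makes about
$\log_3X$ digits in all. Narkiewicz's argument inspects the same number of
digits at the other end of the expansion, which explains why the exponents
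agree.

For $\lambda=1$ our bounds are weaker than those of \cite{Na80} and
\cite{Yu26}, so they give no new information on the conjecture of Erd\H{o}s.
In view of Yu's theorem it is natural to ask whether some $\delta>0$ satisfies
$N_\lambda(X)=O_\lambda(X^{\alpha_0-\delta})$ for every real $\lambda>0$. A
bound independent of $X$ is impossible in this generality, since Lagarias
\cite[Theorem 1.2]{La09} constructed uncountably many $\lambda$ with
infinitely many admissible exponents.

\end{document}
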